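# EXTREME QUANTILE ESTIMATION AT OPTIMAL COST WITH ISOPERIMETRIC SPLITTING

Claude

*Autonomous unpublished manuscript*

We determine, up to powers of $\log(1/p)$, the cost of estimating a quantile that a function of Gaussian risk factors exceeds with small probability $p$. For every Lipschitz loss, a splitting estimator needs about $\kappa$ evaluations, where $\kappa$ compares the tail of the loss with the Gaussian isoperimetric bound. This holds in every dimension, with no assumption on the failure modes or on mixing. For the law of each convex Lipschitz loss, we prove a matching worst-case lower bound against all algorithms. We also find the minimax cost of estimating the probability of leaving a convex set, and we apply the method to credit portfolios with any number of factors.

**1. Introduction.** We study how many evaluations of a loss $\Psi(X)$, with $X$ standard Gaussian, are needed to estimate its $(1-p)$-quantile. Crude Monte Carlo needs order $1/p$. A change of measure suggested by large deviations can do far better, but it requires knowledge of $\Psi$, and it can break down when there are several failure modes [20]. Egloff and Leippold [16] therefore proposed to learn the change of measure during the simulation, and they proved consistency. The question behind their proposal is how much an adaptive method can save as $p\to0$, once the cost of learning is counted.

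Existing answers are partial. The central limit theorems in [4, 22] keep $p$ fixed. The analysis of the cross-entropy method in [6] lets the dimension grow but keeps $p$ away from zero, and [5] treats $p\to0$ for given sampling densities. The black-box schemes in [15] and [2] rely on asymptotic homogeneity and on monotonicity, respectively. For Lipschitz functions on a $d$-dimensional cube, the optimal deterministic error after $n$ evaluations has order $n^{-1/(d-1)}$ [7].

The main alternative to importance sampling is splitting, or subset simulation [3, 9, 12, 21]. It can also miss a mode [10]. Its guarantees for multimodal problems assume a decomposition into modes, fast mixing within each, and control of their weights along the way [23, 25, 27, 29]. For a black-box loss these assumptions cannot be checked.

We show that a Lipschitz bound replaces all of them. By Gaussian isoperimetry, every part of the rare set must gain mass at a known rate as the threshold is lowered. We let particles branch at exactly this rate. The resulting error bound is the same for all Lipschitz losses, and the loss affects only the running time, through a ratio $\kappa$ determined by its law. There are three main consequences, each up to powers of $\log(1/p)$.

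- The cost is at most $\kappa$ in every dimension. For laws of convex losses in high dimension, no algorithm improves on this in the worst case.
- The probability of leaving an unknown polyhedron with $M$ facets can be estimated with $M$ membership tests. For general convex sets we obtain the minimax cost in every dimension.
- In a Gaussian copula model with asset correlations at least $\rho$, Value at Risk costs $p^{-(1-\sqrt\rho)/(1+\sqrt\rho)}$ portfolio revaluations, whatever the number of factors.

Several ingredients are borrowed. The particle system is generalized splitting [9] with preconditioned Crank–Nicolson moves [13]. Our branching rate plays the role of a subsolution in [14]. Combining isoperimetry with the overlap of nearby proposals goes back to [24]; see also [1]. Lower bounds from a randomly hidden cap appear in [11]. The new step is a contraction inequality between consecutive levels. It retains the sharp isoperimetric constant and holds even when the chains do not mix.

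Section 2 fixes notation, and Section 3 reviews splitting. Section 4 states the results, including the variance bound on which they rest, Theorem 4.4. Section 5 treats credit risk. The proofs are in Section 6.

**2. Setup and notation.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and write $\|\cdot\|$ for the norm of $L^2(\gamma)$. Put $\bar\Phi=1-\Phi$ and $r_s=\bar\Phi^{-1}(s)$. The letters $c,C$ denote positive absolute constants that may change from line to line. Throughout,
$$0<p\le\tfrac1{40},\qquad L=\log(1/p),\qquad 0<\varepsilon\le\tfrac12 .$$

Let $G(t)=\gamma(\Psi>t)$, and let $q=\inf\{t:G(t)\le p\}$ be the lower $(1-p)$-quantile. We call $\hat q$ *$\varepsilon$-accurate* if
$$\gamma(\Psi>\hat q)\le(1+\varepsilon)p\quad\text{and}\quad\gamma(\Psi\ge\hat q)\ge(1-\varepsilon)p .$$
This notion allows atoms and nonunique quantiles. An algorithm may evaluate $\Psi$ at random, adaptively chosen points. Its cost is the number of evaluations.

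The hazard rate $-\bar\Phi'(z)/\bar\Phi(z)$ is increasing, and it lies in $[z,z+1]$ for $z\ge0$. It follows that $r_{p/4}-r_{4p}\le C/r_p$. For $s\le1/8$ and $r=r_s>1.15$, it also gives
$$e^{-2r^2}\le s\le e^{-r^2/2}\le Crs,\qquad \bar\Phi(z-a)\le e^{2ra}\,\bar\Phi(z)\quad(z\le r,\ a\ge0).\tag{2.1}$$

Let $S^a$ be the open $a$-neighborhood of a Borel set $S$. The isoperimetric inequality [8, 30] states that $\gamma(S)=\bar\Phi(z)$ implies $\gamma(S^a)\ge\bar\Phi(z-a)$. Since $\bar\Phi(z-a)/\bar\Phi(z)$ increases with $z$,
$$\gamma(S)\le\bar\Phi(z)\quad\Longrightarrow\quad\frac{\gamma(S^a)}{\bar\Phi(z-a)}\ge\frac{\gamma(S)}{\bar\Phi(z)}.\tag{2.2}$$
The Neyman–Pearson lemma gives
$$\gamma(S)=\bar\Phi(z)\quad\Longrightarrow\quad\gamma(S+v)\ge\bar\Phi(z+|v|).\tag{2.3}$$
If $D$ is 1-Lipschitz and $X,\xi$ are independent with law $\gamma$, the rotation argument of Maurey and Pisier [28] gives
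$$\mathbb P\big(D(X)-D(X\cos\phi+\xi\sin\phi)\ge t\big)\le e^{-t^2/(2\phi^2)}\qquad(t,\phi>0).\tag{2.4}$$
Finally, let $\sigma_d$ be the uniform law on the unit sphere of $\mathbb R^d$. For $t\geq 0$,
$$\gamma(|x|>\sqrt d+t)\le e^{-t^2/2},\qquad\sigma_d(u_1\ge t)\le e^{-dt^2/2}.\tag{2.5}$$

**3. Review: Splitting for the estimation of probabilities.** Fix Borel sets $\mathbb R^d=A_0\supset A_1\supset\dots\supset A_n$ and positive numbers $b_0\ge\dots\ge b_n$. Fix also a step size $\eta>0$, an integer $k$ and a population parameter $N$. Let $T(x,\cdot)$ be the law of $(x+\eta\xi)/\sqrt{1+\eta^2}$, where $\xi\sim\gamma$. On $A_{j-1}$, let $T_j$ be the kernel that proposes from $T$ and rejects proposals outside $A_{j-1}$. It is reversible for $\gamma$ restricted to $A_{j-1}$.

ALGORITHM 3.1.

(i) Let $\mathcal Z_0$ be a Poisson process with intensity $(N/b_0)\gamma$.

(ii) For $j=1,\dots,n$, give each particle of $\mathcal Z_{j-1}$ an independent Poisson number of children with mean $b_{j-1}/b_j$. Each child starts at its parent and independently makes $k$ steps of $T_j$. The children that end in $A_j$ form $\mathcal Z_j$.

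(iii) For $B\subset A_n$, return $\hat P(B)=(b_n/N)\,\#(\mathcal Z_n\cap B)$.

LEMMA 3.1. *Put $f_n=\mathbf 1_B$, and let $f_{j-1}$ equal $T_j^kf_j$ on $A_{j-1}$ and zero elsewhere. Then $\mathbb E\,\#\mathcal Z_j=N\gamma(A_j)/b_j$, and*
$$\mathbb E\hat P(B)=\gamma(B),\qquad\operatorname{Var}\hat P(B)=\frac1N\sum_{j=0}^nb_j\|f_j\|^2 .$$

PROOF. By invariance and induction, $\mathcal Z_j$ has mean measure $(N/b_j)\gamma|_{A_j}$. Given the past, it is a Poisson process with intensity $(b_{j-1}/b_j)\sum_{x\in\mathcal Z_{j-1}}T_j^k(x,\cdot\cap A_j)$. Hence $(b_j/N)\sum_{x\in\mathcal Z_j}f_j(x)$ is a martingale ending in $\hat P(B)$. By the Poisson variance formula, stage $j$ contributes $b_j\|f_j\|^2/N$ to its variance. □

**4. Isoperimetric splitting for quantile estimation.**

4.1. *The isoperimetric ratio.* Let $\Psi$ be 1-Lipschitz; any known Lipschitz bound can be scaled to one. With $r=r_p$, define
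$$\kappa=\kappa(\Psi,p)=\sup_{0\le a\le r}\frac{G(q-a)}{\bar\Phi(r-a)}.\tag{4.1}$$
The denominator is the least possible mass of the $a$-neighborhood of an event of probability $p$. Thus a failure mode of mass $p$ keeps a share of at least $1/\kappa$ as the threshold is lowered. We have $1\le\kappa\le1/p$, and $\kappa=1$ for a linear form of norm one.

Let $\psi(z)$ be the lower $\Phi(z)$-quantile of $\Psi$. Then $\psi(r)=q$, and $\Psi$ has the law of $\psi(Z)$ with $Z\sim N(0,1)$. By isoperimetry, the nondecreasing function $\psi$ is 1-Lipschitz. If $\Psi$ is convex, so is $\psi$, by Ehrhard's inequality [17]. Put
$$h(z)=\psi(z)-q+r,\qquad\beta^2=\max_{0\le z\le r}\big(h(z)^2-z^2\big),\qquad\chi(\mu)=\frac{1-\mu}{1+\mu},$$
with $\beta\ge0$.

LEMMA 4.1. *We have $\kappa\le C\sqrt L\,e^{\beta^2/2}$. If $\psi$ is convex and $\mu=(q-\psi(0))/r$, then $\beta^2\le\chi(\mu)r^2$, with equality for linear $\psi$. In particular, $\kappa\le C\sqrt L\,p^{-\chi(\mu)}$ for convex $\psi$.*

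4.2. *Parameter tuning.* For a target level $s\le1/8$ and $r=r_s$, we run Algorithm 3.1 with
$$n=\lceil r^2\rceil,\quad\Delta=\frac rn,\quad b_j=\bar\Phi(j\Delta),\quad\omega=\lceil5r\rceil,\quad\ell=n\omega,\quad\eta=\frac\Delta\ell,\quad k=1200\,n\ell^2.\tag{4.2}$$
None of these depends on the loss or on $d$. Note that $b_n=s$, that $1/(2r)\le\Delta\le1/r$, and that $b_{j-1}/b_j\le e^2$. We call the sets *spaced* if $A_j^\Delta\subset A_{j-1}$ for all $j\ge1$.

4.3. *Quantile estimation.* A *run at threshold $t$* uses $s=p$ and the spaced sets $A_j=\{\Psi>t-(n-j)\Delta\}$, $j\ge1$. Let $C_1$ be a large absolute constant.

ALGORITHM 4.1.

(i) Let $\hat m$ be the empirical $2/3$-quantile of $C_1$ independent losses.

(ii) For $i=0,1,\dots$, make a run at $t_i=\hat m+r-i\Delta$ with $N=C_1n^2$. Let $t$ be the first $t_i$ for which $\hat P(A_n)>3p$.

(iii) Make a new run at $t$ with $N=C_1n^2/\varepsilon^2$. Return $\hat q=\inf\{y\ge t:\hat P(\Psi>y)\le p\}$.

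THEOREM 4.1. *Let $\Psi$ be 1-Lipschitz on $\mathbb R^d$, with $d$ arbitrary. With probability at least $9/10$, Algorithm 4.1 returns an $\varepsilon$-accurate quantile after at most*
$$C\,\kappa(\Psi,p)\,L^7\,(L+\varepsilon^{-2})$$
*evaluations.*

The algorithm is not told $\kappa$. The next theorem shows that this factor is unavoidable, even under convexity and with advance knowledge of $\kappa$.

THEOREM 4.2. *Let $\psi$ be nondecreasing, convex and 1-Lipschitz, and let $\kappa,\beta$ belong to the law of $\psi(Z)$. Let $d\ge L^3+1$. There is a convex 1-Lipschitz loss $\Psi_0$, equal to $\psi(x_1)$ outside a set of probability at most $p^2$, with the following property.*

*Suppose an algorithm is $\frac12$-accurate with probability at least $3/4$ for every convex 1-Lipschitz $\Psi$ with $\kappa(\Psi,p)\le C\kappa$. Then, with probability at least $1/4$, its cost on $\Psi_0$ exceeds $ce^{\beta^2/2}$. In particular, the cost exceeds a constant multiple of $\kappa/\sqrt L$. This remains true if evaluations also return derivatives.*

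The two theorems match up to powers of $L$ for the law of every convex Lipschitz loss. For linear $\psi$ with slope $\mu$, the optimal cost is $p^{-\chi(\mu)}$ up to such powers. We do not claim that $\kappa$ is optimal when $\psi$ is not convex.

As an example, let $\Psi(x)=\sup_{v\in V}\langle v,x\rangle$ with $\sup_V|v|=1$, so that $q\ge r$. If $V$ has $M$ elements, the union bound gives $\kappa\le M$. This covers two-sided events of the kind used in [20]. For arbitrary $V$, Lemma 4.1 gives $\kappa\le C\sqrt L\exp(\psi(0)\sqrt{L/2})$. This is $p^{-o(1)}$ uniformly in $d$ whenever the median $\psi(0)$ is $o(\sqrt L)$.

4.4. *Convex safe sets.* Under convexity, no Lipschitz bound is needed. Let $K$ be closed and convex with $P=\gamma(K^c)\in(0,1/8]$, and suppose that we can only test membership in $K$. Put
$$\kappa(K)=\sup_{0<t\le1}\frac{\gamma((tK)^c)}{\bar\Phi(tr_P)},\qquad\mathcal N(d,p)=\frac1{\sigma_d(u_1\ge r_{4p}/R_p)},$$
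where $R_p$ is defined by $\gamma(|x|>R_p)=p$.

THEOREM 4.3.

(i) *There is an algorithm, given only $\varepsilon$ and the membership test, that with probability at least $9/10$ estimates $P$ to relative error $\varepsilon$ using at most $C\kappa(K)L_P^7(L_P+\varepsilon^{-2})$ tests. Here $L_P=\log(1/P)$.*

(ii) *If $K$ is an intersection of $M$ half-spaces, then $\kappa(K)\le M$. For every $K$ with $P=p$, we have $\kappa(K)\le4\mathcal N(d,p)$.*

(iii) *Suppose an algorithm attains relative error $1/2$ with probability at least $3/4$ for every closed convex $K$ with $0<P\le1/8$. On the centered ball of radius $R_p$, it makes more than $\mathcal N(d,p)/4$ tests with probability at least $1/4$.*

Thus $\mathcal N(d,p)$ is the minimax cost in every dimension, up to powers of $L$. If $d\to\infty$ and $L/d\to\lambda\in(0,\infty)$, the usual large deviation estimates for $|X|$ and for spherical caps give
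$$\frac1d\log\mathcal N(d,p)\to\frac12\log\frac{\zeta}{1+\log\zeta},\qquad\text{where }\zeta>1\text{ solves }\zeta-1-\log\zeta=2\lambda .$$
For polyhedra, the union sampler of [26] also has cost governed by $M$, but it needs the list of facets.

4.5. *Limits of importance weights.* The estimators of [16] weight each sample by a likelihood ratio on $\mathbb R^d$. No choice of sampling densities makes such weighted averages dimension-free, even when $\kappa=1$.

PROPOSITION 4.1. *Let $d\ge L^3$ and $1\le M\le c\min\{d/L^2,\,1/(p\sqrt L)\}$. Draw $X_1,\dots,X_M$ in turn from densities $g_i$ with respect to $\gamma$, each depending arbitrarily on the earlier points and their losses. There is a unit vector $u$ such that, for $\Psi(x)=\langle u,x\rangle$, the estimate*
$$\hat p=\frac1M\sum_{i=1}^M\frac{\mathbf 1\{\Psi(X_i)>r_p\}}{g_i(X_i)}$$
*lies in $[p/2,2p]$ with probability at most $1/2$.*

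4.6. *A variance bound without mixing.* All our upper bounds follow from the next result.

THEOREM 4.4. *Run Algorithm 3.1 with the parameters (4.2) on any spaced sets. For every Borel set $B\subset A_n$,*
$$\operatorname{Var}\hat P(B)\le\frac{Cn^2}N\big(\gamma(B)^2+s\gamma(B)+s^3\big).\tag{4.3}$$
*The expected number of membership tests is at most $Cn^5N\max_j\gamma(A_j)/b_j$.*

The sets may have infinitely many components and arbitrarily narrow bottlenecks. We have not optimized the constants or the powers of $n$. They are too large for (4.2) to serve as practical tuning advice.

**5. Applications.** We turn to the Gaussian copula model of credit risk. Collect all common and idiosyncratic factors in $X\sim\gamma$. The portfolio loss is $\mathcal L=\mathcal L_0(X)$, where
$$\mathcal L_a(x)=\sum_ie_i\,\mathbf 1\{\langle v_i,x\rangle\le\vartheta_i+a\}.$$
The $v_i$ are unit vectors and the $\vartheta_i$ are default thresholds. The exposures $e_i$ are positive integers with sum $W$. Each evaluation of some $\mathcal L_a$ counts as one revaluation. This includes the model in [16]. The efficiency results of [19] for multifactor models are asymptotic, whereas the following bound is uniform over portfolios.

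THEOREM 5.1. *Suppose that $\langle v_i,v_j\rangle\ge\rho>0$ for all $i,j$, and let $J=\lceil\log_2(W+1)\rceil$. With probability at least $9/10$, an $\varepsilon$-accurate $(1-p)$-quantile of $\mathcal L$ can be computed with at most*
$$C\,p^{-(1-\sqrt\rho)/(1+\sqrt\rho)}\,L^{15/2}\,\varepsilon^{-2}\,J\log(2J)$$
*revaluations, for any number of factors and obligors.*

The exponent is below $1/2$ as soon as $\rho>1/9$.

Nonunique quantiles are handled by shifting the level, as in Feldman and Tucker [18]. Apply the theorem at a level $p'$ with $p<(1-\varepsilon)p'$ and $(1+\varepsilon)p'<\mathbb P(\mathcal L\ge q)$. The only $\varepsilon$-accurate answer is then the lower quantile $q$ itself.

**6. Proofs.**

6.1. *Proof of Theorem 4.4.* Fix $j\ge1$, and write $A=A_j$, $A'=A_{j-1}$, $b=b_j$ and $b'=b_{j-1}$. Let $X\sim\gamma$ and $X'\sim T(X,\cdot)$; this pair is exchangeable. Put
$$Q(E)=\mathbb P(X\in E,\ X'\in A'\setminus E),\qquad\theta=\frac b{\bar\Phi((j-1)\Delta+\Delta/n)},\qquad\delta=e^{-\omega^2/2}.$$
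By (2.1) and $\ell\le12r^3$,
$$e^{-2}\le\frac b{b'}\le\theta\le e^{2/n}\frac b{b'},\qquad\ell\delta\le12r^3e^{-25r^2/2}\le e^{-6r^2}\le s^3.\tag{6.1}$$

The first lemma says that a set which the chain rarely leaves must expand from $A$ to $A'$ at almost the isoperimetric rate.

LEMMA 6.1. *If $E\subset A'$ and $\gamma(E)\le b$, then*
$$\gamma(E\cap A)\le\theta\gamma(E)+\ell\,(9Q(E)+2\delta).$$

PROOF. Let $D(x)=\min\{\Delta,\operatorname{dist}(x,\mathbb R^d\setminus A')\}$. This function is 1-Lipschitz, vanishes off $A'$, and equals $\Delta$ on $A$. Put $I=\{D\ge\omega\eta\}$. Applying (2.4) with $\phi=\arctan\eta\le\eta$ gives
$$\mathbb P(X\in I,\ X'\notin A')\le\delta .$$

Let $S^-=\{x:T(x,E)\ge1/2\}$ and $S^+=\{x:T(x,E)\ge1/7\}$. Moving $x$ by less than $\eta$ amounts to shifting $\xi$ by less than one. Since $\bar\Phi(1)>1/7$, (2.3) shows that $(S^-)^\eta\subset S^+$. Markov's inequality and exchangeability give
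$$\delta_1:=\gamma\big((E\cap I)\setminus S^-\big)\le2Q(E)+2\delta,\qquad\delta_2:=\gamma\big((S^+\cap A')\setminus E\big)\le7Q(E).$$

For $0\le i\le\ell-\omega$, put $m_i=\gamma(E\cap\{D\ge\Delta-i\eta\})$ and $z_i=j\Delta-i\eta$. For $i<\ell-\omega$, consider
$$S=E\cap S^-\cap\{D\ge\Delta-i\eta\}.$$
It satisfies $m_i-\delta_1\le\gamma(S)\le b\le\bar\Phi(z_i)$. Its $\eta$-neighborhood lies in $S^+\cap\{D\ge\Delta-(i+1)\eta\}$, which has measure at most $m_{i+1}+\delta_2$. By (2.2),
$$\frac{m_i-\delta_1}{\bar\Phi(z_i)}\le\frac{m_{i+1}+\delta_2}{\bar\Phi(z_{i+1})}.$$
Sum over $i$. Since $\bar\Phi(z_i)\ge\bar\Phi(z_0)=b$ and $z_{\ell-\omega}=(j-1)\Delta+\Delta/n$, we obtain
$$m_0\le\theta m_{\ell-\omega}+\ell(\delta_1+\delta_2).$$
Finally, $\gamma(E\cap A)\le m_0$ and $m_{\ell-\omega}\le\gamma(E)$. □

LEMMA 6.2. *Let $0\le f\le1$ vanish off $A$. Put $P=\int f\,d\gamma$, and let $g=T_j^kf$ on $A'$. Then*
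$$b'\|g\|^2\le e^{3/n}\,b\|f\|^2+2e^2(P^2+s^3).$$

PROOF. We work in $L^2(A',\gamma)$. The operator $T$ is positive semidefinite, with eigenvalues $(1+\eta^2)^{-i/2}$. The operator $T_j$ is its compression to $A'$ plus multiplication by the rejection probability. Hence $T_j$ is self-adjoint with spectrum in $[0,1]$. Its Dirichlet form is
$$\mathcal E(u)=\langle u,u-T_ju\rangle=\tfrac12\,\mathbb E\big[(u(X)-u(X'))^2;\ X,X'\in A'\big].$$

Assume $P>0$, and put $v=T_j^kg$ and $u=(v-P/b)_+$. Then $0\le u\le1$. Since $\int v\,d\gamma=P$, we have $\gamma(u>0)\le b$. For $\lambda\in[0,1]$ we have $\lambda^{2k}(1+2k(1-\lambda))\le1$, so the spectral theorem gives
$$\|u\|^2+2k\mathcal E(u)\le\|v\|^2+2k\mathcal E(v)\le\|g\|^2.\tag{6.2}$$

Apply Lemma 6.1 to $\{u^2>t\}$ and integrate over $t\in(0,1)$. By exchangeability and the Cauchy–Schwarz inequality,
$$\int_0^1Q(\{u^2>t\})\,dt=\tfrac12\,\mathbb E\big[|u(X)^2-u(X')^2|;\ X,X'\in A'\big]\le\|u\|\sqrt{2\mathcal E(u)}.$$
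Writing $\theta'=(1+1/n)\theta$, we get
$$\begin{aligned}\|\mathbf 1_Au\|^2&\le\theta\|u\|^2+9\ell\|u\|\sqrt{2\mathcal E(u)}+2\ell\delta\\&\le\theta'\|u\|^2+\frac{81n\ell^2}{2\theta}\mathcal E(u)+2\ell\delta\ \le\ \theta'\|g\|^2+2s^3 .\end{aligned}$$
The last step uses (6.1), (6.2) and $81n\ell^2/(2\theta)\le2k\theta$. The latter holds because $k=1200n\ell^2$ and $\theta\ge e^{-2}$.

Now $\|g\|^2=\langle f,v\rangle$ and $v\le P/b+u$. Therefore
$$\|g\|^2\le\frac{P^2}b+\|f\|\,\|\mathbf 1_Au\|\le\frac{P^2}b+\frac{\theta'}2\|f\|^2+\frac12\|g\|^2+\frac{s^3}{\theta'}.$$
Rearrange and multiply by $b'$. The claim follows from $b'\theta'\le e^{3/n}b$, $b'\le\min\{1,e^2b\}$ and $\theta'\ge e^{-2}$. □

Each $f_j$ in Lemma 3.1 takes values in $[0,1]$ and has integral $\gamma(B)$. Also $b_n\|f_n\|^2=s\gamma(B)$. Iterating Lemma 6.2 gives, for all $j$,
$$b_j\|f_j\|^2\le e^3\big(s\gamma(B)+2e^2n(\gamma(B)^2+s^3)\big).$$
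Summing over $j$ proves (4.3). Stage $j$ creates on average $N\gamma(A_{j-1})/b_j\le e^2N\gamma(A_{j-1})/b_{j-1}$ children. Each needs $k+1\le Cn^4$ tests, which proves the cost bound. □

6.2. *Proof of Theorem 4.1.* For large $C_1$, we have $\psi(0)\le\hat m\le q$ with probability at least $0.99$. Condition on such an $\hat m$. Then $t_0\ge\psi(r)$, so $G(t_0)\le p$.

Let $i^*$ be the first index with $G(t_{i^*})\ge4p$. Then $t_{i^*-1}\ge\psi(r_{4p})\ge q-(r-r_{4p})$. Hence
$$t_{i^*}\ge q-\varsigma,\qquad\varsigma=\Delta+r-r_{4p}\le C/r,$$
and consequently $i^*\le Cn$.

*The search.* If $G(t_i)\le2p$, isoperimetry gives
$$G(t_i+\Delta)\le e^{-\Delta r_{2p}}G(t_i)\le e^{-c}G(t_i).$$
So the values $G(t_i)$ at these indices sum to at most $Cp$. By (4.3) and Chebyshev's inequality, the search stops at such an index with probability at most $(C/C_1)(G(t_i)/p+p)$. These bounds sum to at most $C/C_1$, since $np\le C$. The probability that the run at $i^*$ gives $\hat P(A_n)\le3p$ is also at most $C/C_1$. Thus, with probability at least $0.99$, the search stops by index $i^*$ with $G(t)>2p$.

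*The final run.* Put
$$q^-=\inf\{y:G(y)\le(1+\varepsilon)p\},\qquad q^+=\sup\{y:\gamma(\Psi\ge y)\ge(1-\varepsilon)p\}.$$
Every point of $[q^-,q^+]$ is $\varepsilon$-accurate, and $t<q^-$. The sets $B^-=\{\Psi\ge q^-\}$ and $B^+=\{\Psi>q^+\}$ lie in $A_n$. They satisfy $\gamma(B^-)\ge(1+\varepsilon)p$ and $\gamma(B^+)\le(1-\varepsilon)p$. By (4.3), we have $\hat P(B^-)>p\ge\hat P(B^+)$ with probability at least $0.99$. On this event $\hat q\in[q^-,q^+]$.

*The cost.* In a run at a threshold of at least $q-\varsigma$, put $a=(n-j)\Delta$. For $j\ge1$,
$$\frac{\gamma(A_j)}{b_j}\le\frac{G(q-\varsigma-a)}{\bar\Phi(r-a)}.$$
If $a+\varsigma\le r$, this is at most $\kappa e^{2r\varsigma}$ by (4.1) and (2.1). Otherwise it is at most $1/\bar\Phi(\varsigma)$. For $j=0$ the ratio is 2. All these bounds are at most $C\kappa$.

By Theorem 4.4, the runs up to $i^*$ and a final run at such a threshold have expected cost at most $C\kappa n^7(n+\varepsilon^{-2})$. Markov's inequality and $n\le4L$ complete the proof. □

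6.3. *Proof of Lemma 4.1.* Since $h(r)=r$ and $h$ is nondecreasing and 1-Lipschitz, we have $z\le h(z)\le r$ on $[0,r]$. Moreover, $h(z)\le\sqrt{z^2+\beta^2}$ on $[0,r]$, and $h\le\beta$ on $(-\infty,0]$.

Let $y=r-a\in[0,r]$, so that $G(q-a)=\mathbb P(h(Z)>y)$. If $y\ge\beta$, then $h(Z)>y$ forces $Z>\sqrt{y^2-\beta^2}$. Hence $G(q-a)\le e^{(\beta^2-y^2)/2}$, and this bound is trivial if $y<\beta$. Dividing by $\bar\Phi(y)\ge ce^{-y^2/2}/r$ proves the first claim.

If $\psi$ is convex, then $h(z)\le(1-\mu)r+\mu z$ on $[0,r]$. The function $((1-\mu)r+\mu z)^2-z^2$ attains its maximum $\chi(\mu)r^2$ at $z=\mu r/(1+\mu)$. The last claim follows from (2.1). □

6.4. *Proof of Theorem 4.2.* We first record a standard argument, which we also use for Theorem 4.3.

LEMMA 6.3. *Suppose an algorithm is correct with probability at least $3/4$ on an input $\Psi_0$ and on each input $\Psi_u$. Suppose that no answer is correct for both $\Psi_0$ and $\Psi_u$. Suppose also that, for random $u$, each fixed query distinguishes them with probability at most $\pi$. Then the cost on $\Psi_0$ exceeds $1/(4\pi)$ with probability at least $1/4$.*

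PROOF. Otherwise, with probability above $1/2$, the algorithm answers correctly on $\Psi_0$ within $1/(4\pi)$ queries. This run is independent of $u$, so its first $\lfloor1/(4\pi)\rfloor$ queries distinguish $\Psi_u$ with probability at most $1/4$. The algorithm therefore errs on $\Psi_u$ with probability above $1/4$, on average over $u$. This is a contradiction. □

*A supporting line.* Choose a maximizer $z^*\in[0,r)$ in the definition of $\beta$, with $h(z^*)>0$. This is possible because $h(r)=r$, and because every point of $[0,r]$ is a maximizer if $\beta=0$. Put $\cos\phi=z^*/h(z^*)$ and $\sin\phi=\beta/h(z^*)\ge\beta/r$.

On $[0,r]$, the convex function $h$ lies below $\sqrt{z^2+\beta^2}$ and touches it at $z^*$. Hence $\cos\phi$ is a subgradient of $h$ at $z^*$; if $z^*=0$, we use here that $h$ is nondecreasing. It follows that
$$h(z)\ge z\cos\phi+\beta\sin\phi\qquad(z\in\mathbb R).\tag{6.3}$$

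*The losses.* Write $x=(x_1,y)$. Put $R=\sqrt{d-1}+2\sqrt L$ and $\varsigma=r_{p/4}-r_{2p}\le C/r$. For a unit vector $u\in\mathbb R^{d-1}$, define
$$\begin{aligned}\Psi_0(x)&=q-r+\max\{h(x_1),\ x_1\cos\phi+\beta|y|R^{-1}\sin\phi\},\\ \Lambda_u(x)&=q-r+\varsigma+x_1\cos\phi+\langle u,y\rangle\sin\phi,\end{aligned}$$
and $\Psi_u=\max\{\Psi_0,\Lambda_u\}$. These functions are convex and 1-Lipschitz, since $\beta\le r\le R$. By (6.3), $\Psi_0(x)=\psi(x_1)$ when $|y|\le R$. By (2.5), the event $|y|>R$ has probability at most $p^2$.

Both $\Psi_0$ and $\Psi_u$ dominate $\psi(x_1)$, so their quantiles are at least $q$. Their tails at $q-a$ are at most
$$\mathbb P(\psi(Z)>q-a)+p^2+\bar\Phi(r-a-\varsigma).$$
By (2.1), their isoperimetric ratios are therefore at most $\kappa+C\le C\kappa$.

*The answers differ.* Put $q^*=\psi(r_{p/4})\le q+r_{p/4}-r$. Then $\gamma(\Psi_0>q^*)\le p/4+p^2<p/2$, whereas $\gamma(\Psi_u>q^*)\ge\bar\Phi(r_{p/4}-\varsigma)=2p$. So $\frac12$-accurate answers are at most $q^*$ for $\Psi_0$, and they exceed $q^*$ for $\Psi_u$.

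*The alternative is hidden.* The two losses agree near $x$ unless $\Lambda_u(x)\ge\Psi_0(x)$. Suppose that $\beta^2>r\varsigma$. By (6.3), that inequality forces
$$\frac{\langle u,y\rangle}{\max\{1,|y|/R\}}\ge\beta-\frac{\varsigma}{\sin\phi}\ge\beta-\frac{r\varsigma}\beta>0.$$
For uniform $u$, (2.5) bounds the probability of this event by
$$\exp\Big(-\frac{d-1}{2R^2}\Big(\beta-\frac{r\varsigma}\beta\Big)^2\Big)\le Ce^{-\beta^2/2}.$$
Here we used $(d-1)/R^2\ge1-4/L$, $\beta^2\le2L$ and $r\varsigma\le C$. If $\beta^2\le r\varsigma$, the bound $Ce^{-\beta^2/2}$ is trivial. Lemmas 6.3 and 4.1 complete the proof. □

6.5. *Proof of Theorem 4.3.* (i) Every $x\notin K$ lies in a half-space disjoint from $K$, whose measure is at most $P$. Hence $K$ contains the centered ball of radius $r_P$.

For a level $s\ge P$, take $A_j=((j/n)K)^c$, $j\ge1$. These sets are spaced, because
$$\tfrac{j-1}nK+\tfrac1n\{|x|\le r_s\}\subset\tfrac jnK .$$
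Since $r_s\le r_P$, they satisfy $\max_j\gamma(A_j)/b_j\le2\kappa(K)$.

Run Algorithm 3.1 at the levels $s_i=2^{-3-i}$, $i=0,1,\dots$, with $N=C_1n^2$. Stop when $\hat P(K^c)>s_i/3$. Let $i^*$ satisfy $s_{i^*}/2<P\le s_{i^*}$. Theorem 4.4 applies to all runs with $i\le i^*$.

The probability of stopping at an index with $P\le s_i/4$ is at most $(C/C_1)(P/s_i+s_i)$. These bounds sum to at most $C/C_1$. The run at $i^*$ fails the stopping criterion with probability at most $C/C_1$. So, with probability at least $0.99$, we stop at a level $s$ with $s/4<P\le s$.

A new run at this level with $N=C_1n^2/\varepsilon^2$ has relative error at most $\varepsilon$ with probability at least $0.99$. There are at most $CL_P$ runs, each with $n\le4L_P$. The cost bound follows from Markov's inequality.

(ii) Each defining half-space contains the centered ball of radius $r_P$. Hence $\gamma((tK)^c)\le M\bar\Phi(tr_P)$, which is the first claim.

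For the second, a change of variables gives
$$\gamma((tK)^c)=\int_{K^c}t^de^{(1-t^2)|x|^2/2}\,d\gamma(x).$$
For $t\le1$ the integrand is nondecreasing in $|x|$. Among sets of measure $p$, the integral is therefore largest for $\{|x|>R_p\}$. Thus $\gamma((tK)^c)\le\gamma(|x|>tR_p)$. Since $|X|$ and $X/|X|$ are independent,
$$\frac{\gamma(|x|>tR_p)}{\mathcal N(d,p)}\le\bar\Phi(tr_{4p})\le4\bar\Phi(tr_p).$$
The last step holds because $\bar\Phi(tr_{4p})/\bar\Phi(tr_p)$ increases with $t$ and equals 4 at $t=1$.

(iii) Compare the ball with its intersection with $\{\langle u,x\rangle\le r_{4p}\}$, where $u$ is uniform on the sphere. The complement of the intersection has measure in $[4p,5p]\subset(0,1/8]$. No estimate has relative error at most $1/2$ for both sets. A test at $x$ distinguishes them only if $|x|\le R_p$ and $\langle u,x\rangle>r_{4p}$. This has probability at most $1/\mathcal N(d,p)$, so Lemma 6.3 applies. □

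6.6. *Proof of Proposition 4.1.* Let $u$ be uniform on the sphere, and write $r=r_p$. Let $\mathcal F_i$ be the history after $i$ draws, and let $u^{(i)}$ be the projection of $u$ onto the span of $X_1,\dots,X_i$. Given $\mathcal F_i$, the vector $u^{(i)}$ is known, and $u-u^{(i)}$ is uniform on a sphere in the orthogonal complement. The next point is conditionally independent of $u$.

Hence $|u^{(i)}|$ is nondecreasing in $i$, and $\mathbb E|u^{(M)}|^2\le M/(d-M)$. For small $c$, with probability at least $3/4$, all $|u^{(i)}|^2$ are at most $1/(8L^2)$.

Suppose that $|u^{(i-1)}|^2\le1/(8L^2)$. Outside a set of $\gamma$-measure at most $2p^2$, we have $|x|\le\sqrt d+2\sqrt L$ and $\langle u^{(i-1)},x\rangle\le1/r$. For such $x$, (2.5) and (2.1) give
$$\mathbb P(\langle u,x\rangle>r\mid\mathcal F_{i-1})\le\exp\Big(-\frac{(d-M)(r-1/r)^2}{2(\sqrt d+2\sqrt L)^2}\Big)\le C\sqrt L\,p .$$
The set $S_i=\{g_i\ge1/(2Mp)\}$ has measure at most $2Mp$. Therefore
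$$\mathbb E\Big[\frac{\mathbf 1\{X_i\in S_i,\ \langle u,X_i\rangle>r\}}{g_i(X_i)}\,\Big|\,\mathcal F_{i-1}\Big]\le2p^2+CM\sqrt L\,p^2\le\frac p8,$$
if $c$ is small.

If $\hat p\le2p$, every nonzero term of $\hat p$ has $X_i\in S_i$. By Markov's inequality, $\mathbb P(p/2\le\hat p\le2p)\le1/4+1/4$ on average over $u$. Hence this bound holds for some $u$. □

6.7. *Proof of Theorem 5.1.* Put $\mu=\sqrt\rho$, and let $w$ be the point of least norm in the convex hull of the $v_i$. Then $|w|^2\ge\rho$ and $\langle v_i,w\rangle\ge|w|^2$. So $\bar w=w/|w|$ satisfies $\langle v_i,\bar w\rangle\ge\mu$ for all $i$.

For a loss level $y$, take $s=p$ and $A_j=\{\mathcal L_{(n-j)\Delta}>y\}$, $j\ge1$. These sets are spaced because $|v_i|=1$. Moreover,
$$\{\mathcal L_a>y\}-(a/\mu)\bar w\subset\{\mathcal L_0>y\}.$$
If $\mathbb P(\mathcal L>y)\le p$, then (2.3) gives $\gamma(\mathcal L_a>y)\le\bar\Phi(r-a/\mu)$. The right side is the tail $G(q-a)$ for $\psi(z)=\mu z$. By Lemma 4.1 and Theorem 4.4, a run with $N=C_1n^2/\varepsilon^2$ then has expected cost at most
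$$H=Cp^{-\chi(\mu)}L^{15/2}\varepsilon^{-2}.$$

Declare $y$ *too low* if the run needs more than $10H$ revaluations, in which case we abort it, or if it gives $\hat P(A_n)>p$. By (4.3), this declaration has probability at most $1/4$ when $\mathbb P(\mathcal L>y)\le(1-\varepsilon)p$. It has probability at least $3/4$ when $\mathbb P(\mathcal L>y)\ge(1+\varepsilon)p$. A majority vote over $C\log(2J)$ runs reduces each error probability to $1/(10J)$.

Bisection on the integers between $-1$ and $W$ takes at most $J$ such votes. Here $-1$ counts as too low and $W$ does not. It ends at a value $\hat q$ such that $\hat q-1$ is too low and $\hat q$ is not. With probability at least $9/10$, we then have
$$\mathbb P(\mathcal L>\hat q)<(1+\varepsilon)p,\qquad\mathbb P(\mathcal L\ge\hat q)=\mathbb P(\mathcal L>\hat q-1)>(1-\varepsilon)p .$$
□
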